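\documentclass{scrartcl}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Gcal}{\mathcal G}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\fan}{fan}

\title{Sparse hosts for classes of countable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Huynh, Mohar, \v S\'amal, Thomassen and Wood asked how simple a countable graph containing all countable planar graphs can be. They named four properties which such a graph should have, and gave constructions achieving three of them. We show that all four can be achieved at once: for every $t$ there is a countable graph which contains every countable $K_t$-minor-free graph as an induced subgraph, has separators of order $O(\sqrt n)$ and linear colouring numbers, and contains no subdivision of an infinite complete graph. We also show that every class with bounded expansion has a countable host with bounded expansion, and that the corresponding statement for nowhere dense classes is false.
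\end{abstract}

\section{Introduction}

A countable graph $U$ is a \emph{host} for a graph class $\Gcal$ if every member of $\Gcal$ is isomorphic to a subgraph of $U$. It is an \emph{induced host} if these subgraphs can be taken to be induced. Ulam asked whether the countable planar graphs have a planar host, and Pach \cite{Pach} proved that they do not.

Huynh, Mohar, \v S\'amal, Thomassen and Wood \cite{HMSTW} showed that every host for the planar graphs has an infinite complete minor and contains a subdivision of every finite complete graph. They went on to ask which features of planar graphs a host $U$ can retain, and singled out four key properties.
\begin{enumerate}[label=(K\arabic*)]
\item The finite subgraphs of $U$ have bounded minimum degree.
\item Every $n$-vertex subgraph of $U$ has a balanced separator of order $O(\sqrt n)$.
\item The colouring number $\col_r(U)$ is finite for every $r\in\N$.
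\item $U$ contains no subdivision of $K_{\aleph_0}$.
\end{enumerate}
Separators and colouring numbers are defined in Section~\ref{sec:prelim}.

For planar graphs, and more generally for $K_t$-minor-free graphs, two kinds of hosts are constructed in \cite{HMSTW}. The first is based on graph products and satisfies (K1), (K2) and (K3). The second is an induced host $U_t$ which satisfies (K1), (K3) and (K4). The bound obtained for the separators of $U_t$ is $O(n^{3/4}\log n)$, and (K2) is left open. Our first main result shows that the four properties are compatible.

\begin{theorem}
\label{thm:minor}
For every $t\in\N$ there are a constant $C$ and an induced host $U$ for the countable $K_t$-minor-free graphs such that
\begin{enumerate}
\item every $n$-vertex subgraph of $U$ has treewidth at most $C\sqrt n$,
\item $\col_r(U)\leq Cr$ for every $r\in\N$, and
\item $U$ contains no subdivision of $K_{\aleph_0}$.
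\end{enumerate}
In particular, $U$ satisfies \textup{(K1)--(K4)}.
\end{theorem}

The first two bounds have the same order as those for a single finite $K_t$-minor-free graph \cite{AST,HOQRS}. For $t\geq 5$, grids show that they are optimal up to the constant, and by the result quoted above $K_{\aleph_0}$ cannot be replaced by a finite complete graph. Our host is built differently from $U_t$, and we do not determine the separators of $U_t$ itself.

It is natural to ask which other sparse classes have sparse hosts. For a class $\Ccal$ of finite graphs, let $\overline\Ccal$ consist of the countable graphs all of whose finite induced subgraphs lie in $\Ccal$. Our second main result needs no structure theory.

\begin{theorem}
\label{thm:expansion}
If $\Ccal$ has bounded expansion, then $\overline\Ccal$ has an induced host whose finite subgraphs form a class with bounded expansion.
\end{theorem}

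This does not extend to the next level of the sparsity hierarchy of Ne\v set\v ril and Ossona de Mendez \cite{Sparsity}.

\begin{theorem}
\label{thm:nowhere}
There is a nowhere dense class $\Ccal$ such that every host for $\overline\Ccal$ contains every finite bipartite graph.
\end{theorem}

Both positive results come from one construction. We enumerate the vertices of each graph in the class and identify equal initial segments of different enumerations. This attaches many possible continuations to each initial segment, so the host is sparse only if the enumerations are chosen with care. The main work is to find enumerations whose initial segments are good at all scales simultaneously. For the negative result we use a measure-theoretic counting argument due to Lehner \cite{Lehner}.

\section{Preliminaries}
\label{sec:prelim}

All graphs are simple and countable, and $\N=\{1,2,\dots\}$. A set of vertices is \emph{connected} if it induces a connected subgraph, and $N(X)$ is the set of vertices outside $X$ with a neighbour in $X$. A \emph{balanced separator} of an $n$-vertex graph is a set of vertices whose deletion leaves components with at most $n/2$ vertices. A finite graph of treewidth $w$ has a balanced separator of order at most $w+1$.

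Let $<$ be a linear order on $V(G)$ and let $r\in\N\cup\{\infty\}$. Write $R_r(G,v)$ for the set of vertices $u<v$ which are joined to $v$ by a path of length at most $r$ whose inner vertices are all larger than $v$. Put
\[
\col_r(G,<)=1+\sup_{v\in V(G)}|R_r(G,v)|,
\]
and let $\col_r(G)$ be the minimum of this quantity over all linear orders. Subgraphs of an ordered graph inherit its order. The description of treewidth by elimination orders says that a finite graph $G$ has treewidth $\col_\infty(G)-1$.

A vertex $u$ is \emph{weakly $r$-reachable} from $v$ if it is the least vertex of some $u$--$v$ path of length at most $r$. By results of Kierstead and Yang \cite{KY} and Zhu \cite{Zhu}, each of the following conditions is equivalent to a class $\Ccal$ of finite graphs having \emph{bounded expansion}.
\begin{itemize}
\item For every $r\in\N$, the parameter $\col_r$ is bounded on $\Ccal$.
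\item For every $r\in\N$ there is $w_r\in\N$ such that each graph in $\Ccal$ has an order in which at most $w_r$ vertices are weakly $r$-reachable from any vertex.
\end{itemize}
The class $\Ccal$ is \emph{nowhere dense} if for every $r$ there is $n$ such that no member of $\Ccal$ contains a subdivision of $K_n$ in which every edge is replaced by a path of length at most $r$.

An \emph{$\omega$-order} is a linear order in which every element has finitely many predecessors. We now describe how to turn a family of $\omega$-ordered graphs into a host. Arranging finite pieces along a tree is a familiar way of building universal graphs, see for instance \cite{HMSTW}. Here each piece also stores information about the part of the graph which is still to come.

A \emph{marked graph} consists of a graph $G$ whose vertex set is an initial segment of $\N$ with its usual order, a sequence $G_1=G,G_2,G_3,\dots$ of induced subgraphs of $G$, and a \emph{label} in $\N$ for each vertex. For $n\in V(G)$ and $j,m\leq n$, let $\ell_j(n,m)$ be the least length of an $n$--$m$ path in $G_j$ whose inner vertices are larger than $n$. If there is no such path, put $\ell_j(n,m)=\infty$. Thus $\ell_1(n,m)=1$ if and only if $m$ and $n$ are adjacent, and $\ell_j(n,n)=0$ if and only if $n\in V(G_j)$.

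The \emph{record} of $n$ consists of its label and the array $(\ell_j(n,m))_{j,m\leq n}$. The \emph{history} of $n$ is the sequence of the records of $1,\dots,n$, and we say that $G$ \emph{realises} this history. There are only countably many histories, and a marked graph which realises a history also realises its non-empty prefixes. The length of a history $x$ is denoted by $|x|$.

Given a family $\Gcal$ of marked graphs, define a graph $U=U(\Gcal)$ as follows. Its vertices are the histories realised by members of $\Gcal$. A history $x$ is joined to a proper prefix $y$ if the last record of $x$ has $\ell_1(|x|,|y|)=1$, and there are no other edges. Let $U_j$ be the subgraph induced by the histories $x$ with $|x|\geq j$ whose last record has $\ell_j(|x|,|x|)=0$. In particular $U_1=U$. Order $V(U)$ by length, breaking ties arbitrarily.

\begin{lemma}
\label{lem:host}
The graph $U=U(\Gcal)$ is an induced host for $\Gcal$. Moreover, the following hold for every $x\in V(U)$.
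\begin{enumerate}
\item A path which starts at $x$ and avoids the proper prefixes of $x$ consists of extensions of $x$.
\item If $x\in V(U_j)$ and $y\in R_r(U_j,x)$, where $r\in\N\cup\{\infty\}$, then $y$ is a proper prefix of $x$, and $|y|\in R_r(G_j,|x|)$ for every $G\in\Gcal$ which realises $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mapping each vertex of $G\in\Gcal$ to its history is an isomorphism onto an induced subgraph of $U$. The first statement holds because every neighbour of an extension of $x$ is either an extension or a prefix of $x$.

For the second statement, the first one shows that $y$ is a proper prefix of $x$, and that the inner vertices of a path witnessing $y\in R_r(U_j,x)$ are proper extensions of $x$. It therefore suffices to prove the following claim. If $P$ is a path of length $q$ in $U_j$ from a history $x$ to a proper prefix $y$, and its inner vertices are proper extensions of $x$, then the last record of $x$ has $\ell_j(|x|,|y|)\leq q$.

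We use induction on $q$. If $q=1$, then $|x|$ and $|y|$ are adjacent vertices of the induced subgraph $G_j$ in any $G$ realising $x$. Otherwise let $z$ be an inner vertex of $P$ of least length. No inner vertex of $P$ is a proper prefix of $z$, so by the first statement they all extend $z$. Hence the induction hypothesis applies to the subpaths from $z$ to $x$ and from $z$ to $y$. Let $G\in\Gcal$ realise $z$. We obtain paths in $G_j$ from $|z|$ to $|x|$ and from $|z|$ to $|y|$, of total length at most $q$, whose inner vertices are larger than $|z|$. Their union contains an $|x|$--$|y|$ path whose inner vertices are larger than $|x|$. Since $G$ also realises $x$, the claim follows.
\end{proof}

Finally, we fix some notation for trees. The bags of a tree-decomposition $(T,\beta)$ are denoted by $\beta(x)$ for $x\in V(T)$. The \emph{adhesion set} of an edge $xy$ of $T$ is $\beta(x)\cap\beta(y)$. The \emph{torso} at $x$ is obtained from the subgraph induced by $\beta(x)$ by completing the adhesion set of each edge at $x$ to a clique. If a path has both ends in $\beta(x)$, then omitting its vertices outside $\beta(x)$ gives a path in this torso.

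Call a set $S$ of nodes of a rooted tree $T$ \emph{closed} if it contains the lowest common ancestor of any two of its elements. Any $n$ nodes lie in a closed set of at most $2n$ nodes. If $S$ is closed, then every component of $T-S$ sends at most two edges to $S$, namely at most one upwards and at most one downwards. If a closed set is listed so that ancestors precede their descendants, then every initial segment of the list is closed.

\section{Graphs with an excluded minor}

This section contains the proof of Theorem~\ref{thm:minor}. We deduce it from the following statement about a single graph.

\begin{theorem}
\label{thm:order}
For every $t$ there is $c$ such that every countable $K_t$-minor-free graph $G$ has an $\omega$-order and colourings $\chi_a\colon V(G)\to\{0,\dots,a-1\}$ for $a\in\N$ with the following properties.
\begin{enumerate}
\item $|R_r(G,v)|\leq cr$ for all $r\in\N$ and $v\in V(G)$.
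\item $|R_\infty(G-\chi_a^{-1}(i),v)|\leq ca$ for all $0\leq i<a$ and all $v$ with $\chi_a(v)\neq i$.
\end{enumerate}
\end{theorem}

For finite graphs, colourings in which deleting any colour class leaves small treewidth are well known \cite{Baker,DeVos,DHK}, and so are orders with the first property \cite{HOQRS}. What we need in addition is that one order serves all $r$, $a$ and $i$, and that it is an $\omega$-order. Compactness alone does not give this, since a vertex may acquire infinitely many predecessors in the limit. We therefore show that in a finite graph any prescribed vertices can be placed near the beginning of the order.

Say that a map $\lambda\colon V(J)\to\Z$ is a \emph{layering} of the graph $J$ if the values at adjacent vertices differ by at most $1$. It has \emph{width at most $k$} if $J$ has a tree-decomposition in which every bag contains at most $k$ vertices with any given value of $\lambda$.

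\begin{lemma}
\label{lem:layered}
Let $J$ be a finite graph with a layering $\lambda$ of width at most $k$. Every set $X\subseteq V(J)$ is contained in a linearly ordered set $A\subseteq V(J)$, of size bounded in terms of $k$ and $|X|$, with the following property. If $A'$ is an initial segment of $A$, the set $D\subseteq V(J)\setminus A'$ is connected, and $I\subseteq\Z$ is an interval containing $\lambda(D\cup N(D))$, then
\[
|N(D)\cap A'|\leq 5k|I|.
\]
\end{lemma}

\begin{proof}
We may assume that $X\neq\emptyset$. Let $(T,\beta)$ be a rooted tree-decomposition witnessing the width. Choose a closed set of $p\leq 2|X|$ nodes whose bags cover $X$, and list it as $x_1,\dots,x_p$ with ancestors first.

Put $I_p=\lambda(X)$. For $l=p-1,\dots,1$, let $I_l$ be the set of integers at distance at most $2|I_{l+1}|$ from $I_{l+1}$. Then $I_1\supseteq\dots\supseteq I_p$, and the sizes of these sets are bounded in terms of $|X|$. Define
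\[
B_l=\beta(x_l)\cap\lambda^{-1}(I_l),\qquad A=B_1\cup\dots\cup B_p.
\]
We have $X\subseteq A$ and $|A|\leq kp|I_1|$. Order $A$ by listing $B_1,\dots,B_p$ in turn and omitting repetitions.

Let $A'$, $D$ and $I$ be as in the statement. Choose $j$ such that
\[
B_1\cup\dots\cup B_{j-1}\subseteq A'\subseteq B_1\cup\dots\cup B_j.
\]
The indices $l<j$ with $I\subseteq I_l$ form an initial segment $\{1,\dots,e\}$, where possibly $e=0$. We count the neighbours of $D$ in three groups.

For $l\leq e$ we have $D\cap\beta(x_l)\subseteq B_l\subseteq A'$, so $D$ avoids $\beta(x_l)$. Hence the nodes whose bags meet $D$ lie in a single component of $T-\{x_1,\dots,x_e\}$. A neighbour of $D$ in $B_1\cup\dots\cup B_e$ must belong to the bag of one of the at most two nodes adjacent to this component. There are at most $2k|I|$ such neighbours.

For $e<l<j$, the set $B_l$ contains at most $k|I\cap I_l|$ neighbours of $D$. For these $l$ the interval $I$ contains an integer outside $I_l$. If it also contains an element of $I_{l+1}$, then between these two integers it contains at least $2|I_{l+1}|$ elements of $I_l$. In either case $|I\cap I_l|\geq 2|I\cap I_{l+1}|$. Summing a geometric series shows that these sets $B_l$ contain at most $2k|I|$ neighbours of $D$ altogether.

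Finally, $B_j$ contains at most $k|I|$ neighbours of $D$.
\end{proof}

To pass to $K_t$-minor-free graphs we use the product structure theorem of Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood \cite{DJMMUW}. It states that for every $t$ there is $k_0$ such that every finite $K_t$-minor-free graph has a tree-decomposition in which each torso, after the deletion of at most $k_0$ vertices, is a subgraph of the strong product of a path and a graph of treewidth at most $k_0$.

Projecting such a product onto the path gives a layering of width at most $k_0+1$. Adhesion sets are cliques in torsos, so they have at most $3k_0+2$ vertices. After rooting the tree, we can add the adhesion set of the edge from a node to its parent to the deleted vertices. This gives the following form of the theorem.

\begin{theorem}[\cite{DJMMUW}]
\label{thm:structure}
For every $t$ there is $k$ such that every finite $K_t$-minor-free graph has a rooted tree-decomposition $(T,\beta)$ and sets $Z_y\subseteq\beta(y)$ for $y\in V(T)$ satisfying the following conditions.
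\begin{enumerate}
\item $|Z_y|\leq k$, and if $y$ is not the root, then $Z_y$ contains the adhesion set of the edge from $y$ to its parent.
\item The graph $J_y$ obtained from the torso at $y$ by deleting $Z_y$ has a layering $\lambda_y$ of width at most $k$.
\end{enumerate}
\end{theorem}

Let $G$ be a finite graph with such a decomposition. A vertex can lie in $J_y$ only if $y$ is the highest node whose bag contains it, so the graphs $J_y$ are pairwise disjoint. Let $\lambda\colon V(G)\to\Z$ be any common extension of the maps $\lambda_y$. For $a\in\N$, call a connected set $D\subseteq V(G)$ \emph{$a$-narrow} if $G[D]$ has radius at most $a$, or if $\lambda(D)$ misses a residue class modulo $a$.

\begin{lemma}
\label{lem:sums}
Every set $X\subseteq V(G)$ is contained in a linearly ordered set $A\subseteq V(G)$, of size bounded in terms of $k$ and $|X|$, such that
\[
|N(D)\cap A'|\leq 27ka
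\]
for every initial segment $A'$ of $A$, every $a\in\N$, and every $a$-narrow set $D\subseteq V(G)\setminus A'$.
\end{lemma}

\begin{proof}
Choose a closed set $S$ of $p\leq 2|X|$ nodes of $T$ whose bags cover $X$, and list it as $y_1,\dots,y_p$ with ancestors first. For $y\in S$, let $X_y$ consist of those vertices of $J_y$ which lie in $X$ or in the adhesion set of an edge leading from $y$ towards another node of $S$. Then $|X_y|\leq|X|+pk$. Lemma~\ref{lem:layered}, applied to $J_y$ and $X_y$, gives an ordered set $A_y$. Define $A$ and its order by listing
\[
Z_{y_1},A_{y_1},Z_{y_2},A_{y_2},\dots,Z_{y_p},A_{y_p}
\]
and omitting repetitions. This set contains $X$ and has bounded size.

Every initial segment of $A$ is obtained by adding at most $k$ vertices to a set of the form
\[
A'=\bigcup_{y\in S'}(Z_y\cup A'_y).
\]
Here $S'=\{y_1,\dots,y_j\}$ for some $j\geq0$, each $A'_y$ is an initial segment of $A_y$, and $A'_y=A_y$ unless $y=y_j$. It thus suffices to prove the bound $26ka$ for such a set $A'$.

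Let $D$ be $a$-narrow and disjoint from $A'$, and let $T_D$ be the subtree of $T$ formed by the nodes whose bags meet $D$. If $T_D$ avoids $S'$, then it lies in one component of $T-S'$. All neighbours of $D$ in $A'$ then belong to the adhesion sets of the at most two edges leaving this component, so there are at most $2k$ of them.

Now suppose that $T_D$ contains a node $y\in S'$. Consider an edge leading from $y$ towards another node of $S'$. Its adhesion set is contained in $Z_y\cup A'_y$. Indeed, for the edge to the parent it is contained in $Z_y$. For an edge to a child we have $y\neq y_j$, and therefore $X_y\subseteq A_y=A'_y$. In particular no such edge belongs to $T_D$, so these edges separate $T_D$ from $S'\setminus\{y\}$. It follows that
\[
N(D)\cap A'\subseteq Z_y\cup A'_y.
\]

Put $D'=D\cap\beta(y)$. By shortening paths to paths in the torso, we see that $D'$ is connected in $J_y$, and that every neighbour of $D$ in $A'_y$ is a neighbour of $D'$ in $J_y$. The set $\lambda(D')$ is an interval. It has at most $2a+1$ elements, because either it misses a residue class modulo $a$, or any two vertices of $D'$ have distance at most $2a$ in $J_y$. Hence the values of $\lambda$ on $D'$ and its neighbours in $J_y$ lie in an interval of at most $2a+3\leq5a$ integers. By the choice of $A_y$, we conclude that $|N(D)\cap A'|\leq k+25ka\leq 26ka$.
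\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Put $c=54k$ and enumerate the vertices of $G$ as $v_1,v_2,\dots$. First assume that $G$ is finite, and let $\chi_a$ be the reduction of $\lambda$ modulo $a$. Put $A^0=\emptyset$, and let $A^n$ be the ordered set given by Lemma~\ref{lem:sums} for $X=A^{n-1}\cup\{v_n\}$. Order $V(G)$ by listing $A^1,A^2,\dots$ and omitting repetitions. The vertex $v_n$ then has at most $f(n)$ predecessors, where the function $f$ depends only on $t$.

Every initial segment of this order is the union of some $A^{n-1}$ and an initial segment of $A^n$. An $a$-narrow set disjoint from it therefore has at most $ca$ neighbours in it. We apply this to the set of predecessors of a vertex $v$. The vertices which can be reached from $v$ by a path of length at most $r-1$ avoiding these predecessors form an $r$-narrow set, and its neighbourhood contains $R_r(G,v)$. This proves the first property. For the second, take the component containing $v$ after the predecessors of $v$ and the set $\chi_a^{-1}(i)$ have been deleted. Its vertex set is $a$-narrow, and its neighbourhood contains $R_\infty(G-\chi_a^{-1}(i),v)$.

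If $G$ is infinite, apply the above to $G[\{v_1,\dots,v_m\}]$ for each $m$. Pass to a subsequence along which the relative order of any two vertices and each value $\chi_a(v)$ are eventually constant. In the limit order $v_n$ still has at most $f(n)$ predecessors, so it is an $\omega$-order. A violation of either property would be witnessed by finitely many finite paths, and thus would already occur in one of the finite graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
We turn each countable $K_t$-minor-free graph $G$ into a marked graph. Identify $V(G)$ with an initial segment of $\N$ using the order from Theorem~\ref{thm:order}. Every $j\geq2$ can be written uniquely as $a+i$, where $a\geq2$ is a power of two and $0\leq i<a$. Put $G_j=G-\chi_a^{-1}(i)$.

To define the labels, we claim that for every $n\in V(G)$ only finitely many $m>n$ satisfy
\begin{equation}
\label{eq:reach}
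|R_\infty(G,m)\cap\{1,\dots,n\}|\geq t.
\end{equation}
Otherwise some $t$-element set $X\subseteq\{1,\dots,n\}$ is contained in $R_\infty(G,m)$ for infinitely many $m>n$. Each such $m$ is the least element of a finite connected set whose neighbourhood contains $X$. We can pick $t$ of these sets which are pairwise disjoint. Contracting them yields a $K_{t,t}$ minor and hence a $K_t$ minor, which proves the claim. Label $n$ with a number $h\geq n$ such that \eqref{eq:reach} fails for all $m>h$.

Let $U$ be the induced host which Lemma~\ref{lem:host} provides for these marked graphs. The lemma immediately gives $\col_r(U)\leq cr+1$ for all $r\in\N$.

Next let $F$ be an $n$-vertex subgraph of $U$, and let $a$ be the power of two with $\sqrt n<a\leq2\sqrt n$. Call a history \emph{long} if its length is at least $2a$. Every long history is missing from exactly one of $U_a,\dots,U_{2a-1}$. Hence for some $j$ with $a\leq j<2a$ we can delete at most $n/a$ vertices from $F$ to obtain a graph $F'$ all of whose long vertices lie in $U_j$.

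Let $x\in V(F')$. By Lemma~\ref{lem:host}, the set $R_\infty(F',x)$ consists of prefixes of $x$, and they are reached through extensions of $x$. Fewer than $2a$ of these prefixes are not long. A long prefix is reached by a path consisting of long vertices, so it lies in $R_\infty(U_j,x)$. By Lemma~\ref{lem:host} and Theorem~\ref{thm:order} there are at most $ca$ of these. Thus $F'$ has treewidth at most $(c+2)a$, and the treewidth of $F$ is at most
\[
\frac na+(c+2)a\leq(2c+5)\sqrt n.
\]

Finally, suppose that $U$ contains a subdivision of $K_{\aleph_0}$. Any two of its branch vertices are joined by infinitely many internally disjoint paths. A history has only finitely many prefixes, so by Lemma~\ref{lem:host} one of any two branch vertices extends the other. We can therefore list the branch vertices as $b_1,b_2,\dots$ so that each is a proper prefix of the next.

Put $n=|b_t|$, let $h$ be the label in the last record of $b_t$, and pick a branch vertex $b$ with $|b|>h$. For each $i\leq t$, some path from $b$ to $b_i$ has no prefix of $b$ as an inner vertex. Its inner vertices then extend $b$, so $b_i\in R_\infty(U,b)$. Let $G$ be one of our marked graphs which realises $b$. By Lemma~\ref{lem:host}, it satisfies \eqref{eq:reach} with $m=|b|$. But $G$ also realises $b_t$, so its vertex $n$ has the label $h$. This contradicts $m>h$.
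\end{proof}

The labels can carry further information at no cost. For example, this lets us keep the chromatic number.

\begin{corollary}
The countable planar graphs have a $4$-colourable induced host with the three properties in Theorem~\ref{thm:minor}.
\end{corollary}

\begin{proof}
Planar graphs have no $K_5$ minor, and they are $4$-colourable by the four colour theorem and compactness. Carry out the above construction for planar graphs only, letting the label of a vertex also encode its colour in a proper $4$-colouring. Colour each history according to its last label. Adjacent histories are realised by adjacent vertices of one graph, so they receive different colours.
\end{proof}

\section{Graph classes with bounded expansion}

We now prove Theorem~\ref{thm:expansion}. Again the task is to find suitable $\omega$-orders. For $r=1$ the following statement goes back to Erd\H os and Hajnal \cite{EH}. For finite graphs, orders which work for all $r$ at once were found by van den Heuvel and Kierstead \cite{HK}.

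\begin{theorem}
\label{thm:order-expansion}
If $\Ccal$ has bounded expansion, then there is $f\colon\N\to\N$ such that every $G\in\overline\Ccal$ has an $\omega$-order $<$ with $\col_r(G,<)\leq f(r)$ for all $r\in\N$.
\end{theorem}

\begin{proof}
For a vertex $v$ and a finite set $A\subseteq V(G)$, let $\fan_r(v,A)$ be the largest number of paths of length at most $r$ from $v$ to vertices of $A\setminus\{v\}$ which pairwise meet only in $v$. Inner vertices are allowed to lie in $A$. This quantity is monotone and subadditive in $A$. With $w_r$ as in Section~\ref{sec:prelim}, we claim that
\begin{equation}
\label{eq:fans}
\sum_{v\in A}\fan_r(v,A)\leq 2w_r|A|.
\end{equation}

Choose a largest family of paths for each $v\in A$. Together with $A$, their vertices induce a finite graph in $\Ccal$, which we order as in the definition of $w_r$. Consider a chosen path from $v$ to $u$. If its least vertex is not $v$, then this vertex is weakly $r$-reachable from $v$ and lies on no other path chosen for $v$. This accounts for at most $w_r$ paths for each $v$. If its least vertex is $v$, then $v$ is weakly $r$-reachable from $u$. This accounts for at most $w_r$ paths for each $u$, and \eqref{eq:fans} follows.

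Put $c_r=2^{r+2}w_r$, and call $v$ \emph{heavy for $A$} if $\fan_r(v,A)>c_r$ for some $r$. By \eqref{eq:fans}, the number of vertices of $A$ which are heavy for $A$ is at most
\[
\sum_{r\in\N}2^{-r-1}|A|=\frac{|A|}2.
\]
This has two consequences. First, every finite set can be listed so that no vertex is heavy for the set of its predecessors: put a vertex which is not heavy for the set last, and repeat. Second, every finite set $X$ is contained in a finite set $A$ for which no vertex outside $A$ is heavy. To see this, start with $X$ and keep adding vertices which are heavy for the current set. Added vertices remain heavy, so the process stops after at most $|X|$ steps.

Enumerate the vertices of $G$ as $v_1,v_2,\dots$. Put $A^0=\emptyset$, and let $A^n$ be obtained in this way from $X=A^{n-1}\cup\{v_n\}$. List each $A^n$ as above, concatenate the lists, and omit repetitions. The result is an $\omega$-order $<$. Every predecessor of a vertex $v\in A^n\setminus A^{n-1}$ lies in $A^{n-1}$ or precedes $v$ in the list of $A^n$. Since $v$ is heavy for neither of these two sets,
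\[
\fan_r(v,\{u\mid u<v\})\leq2c_r\qquad\text{for all }r\in\N.
\]

We finish with Dvo\v r\'ak's argument relating such fans to colouring numbers \cite{Dvorak}. If $R_r(G,v)$ is non-empty, then breadth-first search gives a tree in $G$ with root $v$ and height at most $r$ whose leaves are the elements of $R_r(G,v)$, and whose other vertices are not smaller than $v$. If a vertex $x$ of this tree has $d$ children, then there are $d$ paths from $x$ to leaves which meet only in $x$. These leaves are smaller than $x$, so $d\leq2c_r$. Hence $|R_r(G,v)|\leq(2c_r)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Order each $G\in\overline\Ccal$ as in Theorem~\ref{thm:order-expansion}, put $G_j=G$ for all $j$, and give all vertices the same label. By Lemma~\ref{lem:host}, the resulting induced host $U$ satisfies $\col_r(U)\leq f(r)$ for all $r\in\N$, and so do its finite subgraphs.
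\end{proof}

\section{Graphs with large girth}

It remains to prove Theorem~\ref{thm:nowhere}. Lehner \cite{Lehner} showed that every host for the graphs of maximum degree three has unbounded degrees. His proof puts a probability measure on a family of graphs, bounds the number of embeddings with a prescribed starting point, and uses that there are only countably many starting points. We follow the same scheme, with a bound on common neighbourhoods in place of a bound on degrees.

\begin{theorem}
\label{thm:girth}
Let $s,g\in\N$. Every host for the countable graphs with maximum degree at most $9(s+1)$ and girth at least $g$ contains $K_{s,t}$ for every $t\in\N$.
\end{theorem}

\begin{proof}
Let $U$ be a countable graph which does not contain $K_{s,t}$, so that any $s$ vertices of $U$ have fewer than $t$ common neighbours. Put
\[
d=s+1,\qquad\epsilon=\frac1{8t^2},\qquad M=t\,(2/\epsilon)^s,
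\]
and choose $n_0\in\N$ so large that $n_0\geq4(9d)^{g+1}$, $\epsilon n_0\geq2s$, and $(4t)^M4^{-n_0}\leq1/2$.

We construct a random graph $G$ on the union of disjoint sets $V_0,V_1,\dots$ with $|V_i|=2^in_0$. Start with no edges, and go through the vertices of $V_1,V_2,\dots$ in turn. Join each $v\in V_{i+1}$ to $d$ \emph{parents} in $V_i$, which are chosen one after another. Each parent is uniformly distributed among those vertices of $V_i$ which currently have fewer than $8d$ neighbours in $V_{i+1}$ and have distance more than $g$ from $v$. All degrees remain at most $9d$. The first condition excludes at most $2d|V_i|/(8d)=|V_i|/4$ vertices, and the second at most $(9d)^{g+1}\leq|V_i|/4$. So each choice is made among at least half of $V_i$. The resulting graph has maximum degree at most $9d$ and girth at least $g$.

Let $G^i$ be the subgraph induced by $V_0\cup\dots\cup V_i$. Condition on $G^i$, fix an embedding $\iota$ of $G^i$ into $U$ as a subgraph, and put $n=|V_i|$. We claim that the expected number of extensions of $\iota$ to an embedding of $G^{i+1}$ is at most $1/2$.

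Call a vertex of $U$ \emph{popular} if it has at least $\epsilon n$ neighbours in $\iota(V_i)$. Counting $s$-element subsets of $\iota(V_i)$ shows that the number of popular vertices is at most
\[
t\binom ns\Big/\binom{\lceil\epsilon n\rceil}s\leq t\left(\frac n{\epsilon n-s}\right)^s\leq M.
\]
Call $v\in V_{i+1}$ \emph{lucky} if the images of its parents have a common neighbour which is not popular. The images of its first $s$ parents have fewer than $t$ common neighbours, and those which are not popular have at most $t\epsilon n$ neighbours in $\iota(V_i)$ between them. Hence, given all choices before that of its last parent, $v$ is lucky with probability at most $2t\epsilon=1/(4t)$.

Embeddings are injective, so $\iota$ can only be extended if all but at most $M$ of the $2n$ vertices in $V_{i+1}$ are lucky. By a union bound over the set of lucky vertices, this has probability at most $2^{2n}(4t)^{M-2n}$. In any case $\iota$ has at most $t^{2n}$ extensions. The expected number of extensions is therefore at most $(4t)^M4^{-n}\leq1/2$, as claimed.

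By induction, a fixed injection $V_0\to V(U)$ has on average at most $2^{-i}$ extensions to an embedding of $G^i$. It thus extends to an embedding of $G$ with probability $0$. There are only countably many such injections, so almost surely $G$ is not isomorphic to a subgraph of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nowhere}]
Let $\gamma\colon\N\to\N$ be non-decreasing and unbounded. Let $\Ccal$ consist of the finite graphs in which every cycle through a vertex of degree $d$ has length at least $\gamma(d)$. Suppose that a member of $\Ccal$ contains a subdivision of $K_n$, where $n\geq3$, with paths of length at most $r$. Then some vertex of degree at least $n-1$ lies on a cycle of length at most $3r$, so $\gamma(n-1)\leq3r$. Hence $\Ccal$ is nowhere dense.

For each $s$, the class $\overline\Ccal$ contains all countable graphs with maximum degree at most $9(s+1)$ and girth at least $\gamma(9(s+1))$. By Theorem~\ref{thm:girth}, every host for $\overline\Ccal$ contains $K_{s,t}$ for all $s$ and $t$.
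\end{proof}

\end{document}
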